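\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Non-destabilizable open books for every contact structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every overtwisted contact structure on a closed 3-manifold is supported by infinitely many right-veering, non-destabilizable open books with pseudo-Anosov monodromy, on any prescribed page outside a finite list. The same holds for tight contact structures and pages of genus at least the support genus.
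\end{abstract}

\maketitle

\section{Introduction}

In \cite{IK}, Ito and Kawamuro give a three-parameter family of right-veering, non-destabilizable open books on the four-holed sphere whose contact structures are overtwisted. There, as in the earlier examples of Lekili \cite{Le} and Lisca \cite{Li}, the manifolds are of a special kind. In this note we prescribe both the contact manifold and the page.

We first describe an exchange move for open books, modeled on the exchange move for closed braids. It preserves the contact structure and the Euler characteristic of the page, and it can be iterated. We then give a criterion under which sufficiently many iterations destroy every destabilizing arc.

Lastly, we prove our main result, Theorem~\ref{thm:main}. Take any right-veering open book and attach at least two 1-handles to its page, so that the new surface has Euler characteristic at most $-3$. Then the new surface carries infinitely many right-veering, non-destabilizable, pseudo-Anosov monodromies that support the original contact structure. Neither the number of handles nor the bound $-3$ can be improved. It follows that the phenomenon of \cite[Theorem 4.1]{IK} occurs for \emph{every} overtwisted contact structure, on \emph{all but finitely many} pages (Corollary~\ref{cor:main}).

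\section{Exchange moves of open books}

Surfaces are compact, connected and oriented, with non-empty boundary. A surface has \emph{type} $(g,n)$ if it has genus $g$ and $n$ boundary components. Attaching a 1-handle changes the type to $(g,n+1)$ or, if the two feet lie on different boundary components, to $(g+1,n-1)$. Curves are simple and closed, and arcs are properly embedded. We write $T_x$ for the right-handed Dehn twist along $x$. We compose from right to left, and extend mapping classes of subsurfaces by the identity.

For $\phi\in\Aut(S,\partial S)$ let $\xi_{(S,\phi)}$ be the contact structure supported by the open book $(S,\phi)$. We consider contact structures up to contactomorphism, and open books up to conjugation.

\begin{definition}
Attach a 1-handle $h$ to $S$, and let $e\subset S\cup h$ be a curve crossing the co-core of $h$ exactly once. The open book $(S\cup h,\phi\, T_e^{\pm1})$ is a positive or negative \emph{stabilization} of $(S,\phi)$. An open book is \emph{non-destabilizable} if it is not a stabilization of either sign.
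\end{definition}

Positive stabilization preserves the contact structure, and the boundary connected sum of two open books supports the contact connected sum \cite{Gi,Et2}.

Recall from \cite{HKM} that $\phi$ is \emph{right-veering} if, for every oriented arc $\gamma$, the arc $\phi(\gamma)$ is either isotopic to $\gamma$ relative to the endpoints or, in minimal position, starts to the right of $\gamma$. Right-veering classes form a monoid that contains all positive Dehn twists \cite[\S2]{HKM}. We need the following standard fact.

\begin{lemma}\label{lem:rv}
If $\phi$ is right-veering on $S$, then it is right-veering on $S\cup h$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an oriented arc with endpoints outside $h$ that crosses $h$ minimally, and let $\gamma_1,\gamma_2,\dots$ be its successive pieces in $S$. We obtain $\phi(\gamma)$ by replacing each $\gamma_j$ with $\phi(\gamma_j)$, and this arc also crosses $h$ minimally. If every $\gamma_j$ is fixed relative to its endpoints, then so is $\gamma$.

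Otherwise let $\gamma_j$ be the first piece that is moved. In the universal cover, the lifts of $\gamma$ and $\phi(\gamma)$ agree until they reach the lift $\widetilde S$ of $S$ containing the lift of $\gamma_j$. There the lift of $\phi(\gamma_j)$ ends to the right of the lift of $\gamma_j$, at a different lift of the same point. Neither arc returns to $\widetilde S$, so $\phi(\gamma)$ is to the right of $\gamma$.
\end{proof}

\begin{definition}\label{def:family}
Let $\Sigma$ be a surface with $\chi(\Sigma)<0$, and let $C=\R/\Z$ be a component of $\partial\Sigma$. Take a collar $C\times[0,1]$ with $C=C\times\{1\}$, and put $c=C\times\{0\}$. Define $\rho_t\colon\Sigma\to\Sigma$ by $\rho_t(\theta,s)=(\theta+ts,s)$ on the collar and by the identity elsewhere. We orient $C$ so that $\rho_1=T_c$.

Let $h_A$ be a 1-handle with very short feet centered at $0,\frac12\in C$, and let $h_B$ be one with very short feet centered at $\frac18,\frac14$. Denote their co-cores by $\alpha$ and $\beta$. Put
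\[
G_A=\Sigma\cup h_A,\qquad G_B=\Sigma\cup h_B,
\]
and choose $A\in\Aut(G_A,\partial G_A)$ and $B\in\Aut(G_B,\partial G_B)$.

We call $t\in\R$ \emph{regular} if the feet of $h_B$, shifted by $t$, miss the feet of $h_A$. For regular $t$, let $F_t$ be $G_A$ with $h_B$ attached along the shifted feet. Let $j_t\colon G_B\to F_t$ be $\rho_t$ on $\Sigma$ and the identity on $h_B$. We put
\[
B_t=j_tBj_t^{-1},\qquad \psi_t=AB_t\in\Aut(F_t,\partial F_t).
\]
\end{definition}

For $m\in\Z$ we have
\begin{equation}\label{eq:iterate}
F_{t+m}=F_t,\qquad \psi_{t+m}=A\,T_c^m\,B_t\,T_c^{-m}.
\end{equation}
If $G_A$ has type $(g,n)$, then $F_0$ has type $(g,n+1)$ and $F_{1/3}$ has type $(g+1,n-1)$. As $t$ increases, the feet of $h_B$ pass the feet of $h_A$, one pair at a time. We call each such passage an \emph{exchange move}.

\begin{theorem}\label{thm:exchange}
Two open books related by an exchange move have a common positive stabilization. Hence $\xi_{(F_t,\psi_t)}$ does not depend on the regular value $t$.
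\end{theorem}

\begin{remark}
The exchange move for closed braids is due to Birman and Menasco \cite{BM}. Birman and Wrinkle \cite{BW} show that it is a transverse isotopy. Theorem~\ref{thm:exchange} is an analogue of their result for open books.
\end{remark}

\begin{proof}
The class $\psi_t$ depends only on the isotopy classes of the embeddings of $G_A$ and $G_B$ in $F_t$. So the open book does not change while $t$ stays regular.

Consider an exchange move. Let $\Delta\subset\Sigma$ be a small half-disc whose boundary contains the two feet involved. Both before and after the move, the page is the union of $\Delta$ and one and the same surface $E$. They are glued along three intervals: the frontier $I_0$ of $\Delta$ in $\Sigma$, and the two feet $I_A$ and $I_B$. The move reverses the cyclic order of these intervals on $\partial\Delta$. After an isotopy, $G_A$ meets $\Delta$ in a band from $I_0$ to $I_A$, and $G_B$ meets $\Delta$ in a band from $I_0$ to $I_B$. Each band is unique up to isotopy.

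Replace $\Delta$ with the annulus $\R/\Z\times[0,1]$, whose core we call $\kappa$. Glue $I_0$, $I_A$, $I_B$ to short intervals centered at $(0,0)$, $(0,1)$, $(\frac12,1)$, and call the resulting surface $\widehat F$. Embed $G_A$ in $\widehat F$ using the band along $\{0\}\times[0,1]$. Embed $G_B$ in two ways, using the bands $R^\pm$ along the segments $s\mapsto(\pm s/2,s)$, and let $B^\pm$ be the two resulting copies of $B$.

The arc $\{\mp\frac14\}\times[0,1]$ misses $G_A$ and $R^\pm$. Cutting $\widehat F$ along it gives an open book $(F^\pm,AB^\pm)$. The two cuts produce opposite cyclic orders of $I_0,I_A,I_B$, so these are the two open books related by the move.

The twist $T_\kappa$ carries one of the bands $R^\pm$ to the other, say $R^-$ to $R^+$. Then
\[
A\,T_\kappa\,B^-=A\,B^+\,T_\kappa .
\]
The right side is a positive stabilization of $AB^+$. The left side is conjugate to $B^-AT_\kappa$, which is a positive stabilization of the conjugate $B^-A$ of $AB^-$.
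\end{proof}

\section{Hopf arcs in exchanged open books}

A curve or arc is \emph{essential} if it is neither trivial nor boundary-parallel. We write $x\simeq y$ if $x$ and $y$ are isotopic, where endpoints of arcs \emph{may slide along the boundary}. The geometric intersection number $i(x,y)$ refers to such isotopies. These numbers are realized simultaneously by the geodesics of a complete finite-area hyperbolic metric on the interior of the surface. We use three elementary facts.

\begin{itemize}
\item[(F1)] Let $G$ be a surface $F$ cut along a non-separating arc $a$, and let $x,y$ be curves or arcs disjoint from $a$. If $i(x,y)=0$ in $F$, then $i(x,y)=0$ in $G$. Indeed, no bigon or half-bigon formed by $x$ and $y$ can contain $a$.

\item[(F2)] If $x,y,e$ are curves and $i(x,y)=0$, then $i(T_e^k(x),y)=|k|\,i(e,x)\,i(e,y)$. See \cite[Proposition 3.4]{FM}.

\item[(F3)] For a non-separating arc $a\subset F$, let $P(a)$ be a regular neighborhood of $a\cup\partial F$. It consists of annuli and one pair of pants. So a non-separating arc of $F$ lying in $P(a)$ is isotopic to $a$, and an essential curve lying in $P(a)$ is isotopic to a component of $\partial P(a)$.

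Suppose that $a$ joins different boundary components, and let $c_a$ be the third boundary curve of the pair of pants. If $\delta$ is an essential curve or a non-separating arc with $i(\delta,c_a)=0$, it follows that $i(\delta,a)=0$. If moreover $\delta$ ends on a boundary component met by $a$, then $\delta\simeq a$.
\end{itemize}

\begin{definition}
An arc $\gamma\subset F$ is a \emph{Hopf arc} of $\psi\in\Aut(F,\partial F)$ if $\psi(\gamma)$ is isotopic to $T_e^{\pm1}(\gamma)$ relative to the endpoints, for some curve $e$ crossing $\gamma$ exactly once.
\end{definition}

The co-core of a stabilizing handle is a Hopf arc, so an open book without Hopf arcs is non-destabilizable. A Hopf arc $\gamma$ is non-separating and satisfies $i(\gamma,\psi(\gamma))=0$. The loop $\psi(\gamma)\cdot\overline\gamma$ is freely homotopic to $e$. The set of Hopf arcs is invariant under $\psi^{\pm1}$. It is also invariant under $\simeq$, since maps supported in a thin collar of $\partial F$ commute with $\psi$. We also note:

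\begin{itemize}
\item[(F4)] Suppose that $F=G\cup h$ and that $\psi$ and $\gamma$ come from $G$. If $\gamma$ is a Hopf arc in $F$, then it is a Hopf arc in $G$. Indeed, $e$ is homotopic into $G$, so it can be isotoped off $h$ while still crossing $\gamma$ once, and $\pi_1(G)$ injects into $\pi_1(F)$.
\end{itemize}

The next lemma expresses the annular projections of Masur and Minsky \cite{MM2} in terms of intersection numbers.

\begin{lemma}\label{lem:twist}
Let $x,y,z$ be essential curves with $i(x,z)>0$ and $i(y,z)>0$, and let $K\ge2$. The following holds for all sufficiently large $m$. If $\gamma,\gamma'$ are any essential curves or arcs with $i(\gamma,\gamma')=0$, possibly equal, then there is $w\in\{x,T_z^m(y)\}$ such that
\[
i(\gamma,w)\ge K\,i(\gamma,z)\quad\text{and}\quad i(\gamma',w)\ge K\,i(\gamma',z).
\]
\end{lemma}

\begin{proof}
Fix a hyperbolic metric, take geodesic representatives, and fix an embedded metric collar $U$ of $z$. Consider the geodesic segments $p$ that cross $U$, all oriented from the same side. Let $\tau(p)$ be the signed length of the orthogonal projection of $p$ to $z$, divided by the length of $z$. Distinct lifts to $\mathbb H^2$ cross at most once, so the number of crossings of two distinct segments $p,q$ differs from $|\tau(p)-\tau(q)|$ by at most $1$.

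Choose a segment $p$ of $x$ and a segment $q_m$ of $T_z^m(y)$. We claim that $|\tau(q_m)|\to\infty$. In the annular cover associated with $z$, the lifts of $y$ and $T_z^m(y)$ that cross the core meet at least $m-O(1)$ times \cite[\S2.4]{MM2}. Only boundedly many of these points lie outside $U$, because a geodesic ray leaving $U$ has a projection of bounded length to the core. This proves the claim.

Take $m$ so large that $|\tau(p)-\tau(q_m)|\ge 2K+3$. The segments of $\gamma\cup\gamma'$ that cross $U$ are pairwise disjoint, so their values of $\tau$ lie in an interval of length $1$. One of $\tau(p)$, $\tau(q_m)$ is at distance at least $K+1$ from this interval. The corresponding segment meets each of the $i(\gamma,z)$ segments of $\gamma$, and each of the $i(\gamma',z)$ segments of $\gamma'$, at least $K$ times.
\end{proof}

We return to Definition~\ref{def:family}. The curve $c$ is essential in $G_A$, $G_B$ and $F_t$. It is $c_\alpha$ in $G_A$ and $c_\beta$ in $G_B$. By (F3), the conditions $A(\alpha)\not\simeq\alpha$, $A(c)\not\simeq c$ and $i(c,A(c))>0$ in $G_A$ are equivalent.

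\begin{theorem}\label{thm:criterion}
Assume that in $G_A$:
\begin{itemize}
\item[(A1)] $A(\alpha)\not\simeq\alpha$;
\item[(A2)] $\alpha$ is not a Hopf arc of $A$.
\end{itemize}
Assume that in $G_B$:
\begin{itemize}
\item[(B1)] no essential curve $\delta$ has $i(\delta,c)=i(\delta,B^{-1}(c))=0$;
\item[(B2)] $i(B(\gamma),\gamma')>0$ for all non-separating arcs $\gamma,\gamma'$ with $i(\gamma,c)=i(\gamma',c)=0$.
\end{itemize}
Let $t$ be regular. Then for all large integers $m$ the class $\psi_{t+m}$ is pseudo-Anosov and has no Hopf arc. Its dilatation tends to infinity with $m$.
\end{theorem}

\begin{remark}
That high powers of Dehn twists produce pseudo-Anosov maps is a principle of Fathi \cite{Fa}. Ito \cite{It} shows that iterated exchange moves of braids have unbounded entropy, following the work of Shinjo and Stoimenow \cite{SS} on their conjugacy classes. Etnyre and Li \cite{EL} obstruct destabilization by showing that arcs must meet their images. The new point here is that iterated exchange moves remove all Hopf arcs.
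\end{remark}

\begin{proof}
Write $F=F_t$, identify $G_B$ with $j_t(G_B)$, and write $B$ for $B_t$. Thus $G_A$ is $F$ cut along $\beta$, and $G_B$ is $F$ cut along $\alpha$. By (F1) we may compute the intersection numbers in the hypotheses in $F$. By (A1) and (B1), both $A(c)$ and $B^{-1}(c)$ intersect $c$.

The curve $c$ cuts $F$ into a copy $\Sigma'$ of $\Sigma$ and the surface $W=(C\times[0,1])\cup h_A\cup h_B$. We first observe:
\begin{itemize}
\item[($*$)] Let $\delta$ be an essential curve or arc of $F$ lying in $W$. If $i(\delta,A(c))=0$, then $\delta$ can be isotoped into $P(\beta)$. If $i(\delta,B^{-1}(c))=0$, then $\delta$ can be isotoped into $P(\alpha)$.
\end{itemize}
To see this, take geodesic representatives. Since $A(c)$ misses $\beta$ and crosses $c$, it contains an essential arc $\sigma$ of the pair of pants $W\setminus\beta$ with both ends on $c$. This arc cuts $W\setminus\beta$ into two annuli. Regluing along $\beta$, we see that $W$ cut along $\sigma$ is a regular neighborhood of $\beta\cup(W\cap\partial F)$. It contains $\delta$. The second statement is symmetric.

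Put $\psi=\psi_{t+m}=AT_c^mBT_c^{-m}$, as in \eqref{eq:iterate}. Define curves $c_j$ for $j\in\Z$ by $c_0=c$, $c_1=A(c)$ and $c_{j+2}=\psi(c_j)$. Then
\[
(c_{-1},c_0,c_1)=\bigl(T_c^mB^{-1}(c),\,c,\,A(c)\bigr),\qquad
A^{-1}(c_0,c_1,c_2)=\bigl(A^{-1}(c),\,c,\,T_c^mB(c)\bigr).
\]
Fix $K\ge2$. We apply Lemma~\ref{lem:twist} to these two triples and translate by powers of $\psi$. For all large $m$ we obtain:
\begin{itemize}
\item[($**$)] If $i(\gamma,\gamma')=0$ and $j\in\Z$, then there is $\epsilon=\pm1$ such that $i(\delta,c_{j+\epsilon})\ge K\,i(\delta,c_j)$ for both $\delta=\gamma$ and $\delta=\gamma'$.
\end{itemize}

\smallskip\noindent
\emph{Step 1: $\psi$ is pseudo-Anosov.}
By the Nielsen--Thurston classification, it suffices to show that no essential curve $\delta$ is periodic under $\psi$. If $\delta$ is periodic, then so is the sequence $i(\delta,c_j)$. Applying ($**$) at a maximum shows that the sequence is zero. In particular $T_c(\delta)\simeq\delta$, and
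\[
i(\delta,c)=i(\delta,A(c))=i(\delta,B^{-1}(c))=0 .
\]
By (B1), $\delta$ cannot be isotoped into $\Sigma'$, so it lies in $W$. By ($*$) and (F3) it misses $\alpha$ and $\beta$. But $W\setminus(\alpha\cup\beta)$ is an annulus, so $\delta\simeq c$. This is a contradiction.

\smallskip\noindent
\emph{Step 2: the dilatation.}
Let $v_j=i(c,c_j)$, so that $v_0=0<v_1$. By ($**$), if $v_{j-1}<v_j$ then $v_{j+1}\ge Kv_j$. Hence $i(c,\psi^r(c))\ge K^{2r-1}$ for $r\ge1$. The dilatation equals $\lim_r i(c,\psi^r(c))^{1/r}$ \cite[Chapter 14]{FM}, so it is at least $K^2$. Since $K$ was arbitrary, the dilatation tends to infinity with $m$.

\smallskip\noindent
\emph{Step 3: there is no Hopf arc.}
Suppose that $\gamma$ is a Hopf arc. Put $u_j=i(\gamma,c_j)$, so that $i(\psi^{-1}(\gamma),c_j)=u_{j+2}$. Choose $l$ with $u_l$ minimal, and apply ($**$) to $\gamma$ and $\psi^{-1}(\gamma)$ with $j=l-1$. If $\epsilon=1$, the inequality for $\gamma$ reads $u_l\ge Ku_{l-1}$. If $\epsilon=-1$, the inequality for $\psi^{-1}(\gamma)$ reads $u_l\ge Ku_{l+1}$. In either case two consecutive terms vanish.

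After replacing $\gamma$ by its image under a power of $\psi$, we may assume that $\gamma$ is disjoint from $c$ and that $u_1=0$ or $u_{-1}=0$. Since $T_c$ fixes $\gamma$, the second condition means $i(\gamma,B^{-1}(c))=0$. There are four cases.

\begin{itemize}
\item[(i)] $\gamma\subset\Sigma'$ and $u_{-1}=0$. The arc $\gamma$ is non-separating in $G_B$, and $i(B(\gamma),c)=0$. So (B2) fails for $\gamma$ and $\gamma'=B(\gamma)$.

\item[(ii)] $\gamma\subset\Sigma'$ and $u_1=0$. Then $A^{-1}(\gamma)$ is isotopic to an arc $\gamma'$ disjoint from $c$. The endpoints of $\gamma'$ lie in $\Sigma'$, so $\gamma'\subset\Sigma'$. Both arcs are non-separating in $G_B$, and
\[
0=i(\psi(\gamma),\gamma)=i(T_c^mB(\gamma),\gamma')=i(B(\gamma),\gamma').
\]
This contradicts (B2).

\item[(iii)] $\gamma\subset W$ and $u_1=0$. By ($*$) and (F3), $\gamma\simeq\beta$. Since $A$ and $T_c$ fix $\beta$, we get $0=i(\psi(\beta),\beta)=i(B(\beta),\beta)$. This contradicts (B2).

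\item[(iv)] $\gamma\subset W$ and $u_{-1}=0$. By ($*$) and (F3), $\gamma\simeq\alpha$. Since $B$ and $T_c$ fix $\alpha$, we have $\psi(\alpha)=A(\alpha)$. By (F4) this contradicts (A2).\qedhere
\end{itemize}
\end{proof}

\section{Generalization of Ito and Kawamuro's examples}

Question 6.2 of \cite{HKM} has two parts. Must a right-veering open book that admits no destabilization be tight? Must it be tight if its monodromy is also pseudo-Anosov?

Counterexamples to the first part are given by Lekili \cite{Le}, by Lisca \cite{Li}, and by Ito and Kawamuro \cite[Theorem 4.1]{IK}. They are all reducible monodromies of the four-holed sphere. Park \cite{Pa} finds many more right-veering overtwisted monodromies on that page, most of them pseudo-Anosov. Kazez and Roberts \cite{KR} construct right-veering overtwisted fibered knots in $S^3$ with pseudo-Anosov monodromy. On the tight side, Etnyre and Li \cite{EL} construct non-destabilizable planar open books for the standard $S^3$. For an arbitrary contact structure, Colin and Honda \cite{CH} obtain right-veering pseudo-Anosov open books, but these are stabilizations by construction.

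\begin{theorem}\label{thm:main}
Let $(S,\phi)$ be any open book. Let $F$ be a surface obtained from $S$ by attaching at least two 1-handles, with $\chi(F)\le-3$. Then there are $\Psi_1,\Psi_2,\ldots\in\Aut(F,\partial F)$ such that:
\begin{enumerate}
\item every $(F,\Psi_m)$ supports $\xi_{(S,\phi)}$;
\item every $(F,\Psi_m)$ is non-destabilizable;
\item every $\Psi_m$ is pseudo-Anosov, and the dilatations increase strictly to infinity, so that no two $\Psi_m$ are conjugate;
\item if $\phi$ is right-veering, then so is every $\Psi_m$.
\end{enumerate}
\end{theorem}

The \emph{support genus} of a contact structure is the least genus of a page of a supporting open book.

\begin{corollary}\label{cor:main}
Let $\xi$ be an overtwisted contact structure on a closed connected 3-manifold. With finitely many exceptions, every surface is the page of infinitely many right-veering, non-destabilizable, pseudo-Anosov open books supporting $\xi$. If $\xi$ is tight, the same holds among the surfaces whose genus is at least the support genus of $\xi$.
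\end{corollary}

\begin{remark}
Thus every overtwisted contact structure gives a negative answer to both parts of \cite[Question 6.2]{HKM}. The counterexamples can be chosen planar, and they can also be chosen with connected binding.
\end{remark}

The proof uses two lemmas, which supply the two pairs of hypotheses of Theorem~\ref{thm:criterion}. The first shows that one stabilization is enough to achieve (B1) and (B2).

\begin{lemma}\label{lem:B}
Let $b\subset G_B$ be a non-separating arc, disjoint from $\beta$, with $i(b,c)>0$. Then there is a curve $e\subset G_B$ crossing $b$ exactly once such that $B=T_e$ satisfies {\rm(B1)} and {\rm(B2)}.
\end{lemma}

\begin{proof}
Let $Y$ be $G_B$ cut along $b$. It is connected, and $\chi(Y)=\chi(\Sigma)<0$. Choose a curve $e_0$ that crosses $b$ once and meets $Y$ in an essential arc. It forms no bigon with $\partial P(b)$, so it intersects every essential component of $\partial P(b)$.

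We claim that there is an essential curve $z$, disjoint from $b$ and with $i(z,e_0)>0$, such that:
\begin{itemize}
\item[(Z)] every essential curve or non-separating arc $\delta$ with $i(\delta,c)=i(\delta,z)=0$ can be isotoped into $P(b)$.
\end{itemize}

First suppose that $Y$ is not a pair of pants. The arc $\beta$ is essential in $Y$, since it is non-separating in $G_B$ and is not isotopic to $b$. The arc and curve graph of $Y$ has infinite diameter \cite{MM1,MM2}. So we can choose a curve $z$ at distance at least $3$ from both $\beta$ and $e_0\cap Y$. Then $i(z,e_0)>0$, because a bigon formed by $z$ and $e_0$ cannot meet $b$. If $\delta$ is as in (Z), then by (F3) we can make it disjoint from $\beta\cup z$. Every component of $\delta\cap Y$ is then inessential in $Y$, which proves (Z).

If $Y$ is a pair of pants, then $G_B$ has type $(0,4)$ or $(1,2)$. For type $(0,4)$, take $z=c_b$. Then $z\not\simeq c$, so every essential curve or arc intersects $c$ or $z$.

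For type $(1,2)$, $\partial P(b)$ has two essential components. The arc $\beta\subset Y$ crosses one of them, $z$, once and misses the other, $z'$. By (F3), $\beta$ is the only non-separating arc disjoint from $c$, and it intersects $z$. The curve $z$ meets the one-holed torus bounded by $c$ in essential arcs, so $z'$ is the only essential curve disjoint from $c$ and $z$. This proves the claim.

Since $i(b,c)>0$, it follows from (Z) and (F3) that $z$ intersects $c$, and that $z$ intersects every non-separating arc disjoint from $c$.

Put $e=T_z^N(e_0)$. This curve crosses $b$ once, and $T_e^{\pm1}(z)=T_z^NT_{e_0}^{\pm1}(z)$. Each of the curves $y=e_0,\ T_{e_0}(z),\ T_{e_0}^{-1}(z)$ intersects $z$, by (F2). Apply Lemma~\ref{lem:twist} to each of them, with $x=c$ and $K=2$. For large $N$ we find that if $i(\delta,c)=0<i(\delta,z)$ and $i(\delta,\delta')=0$, then
\begin{equation}\label{eq:three}
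i(\delta',w)\ge2\,i(\delta',z)\qquad\text{for } w=e,\ T_e(z),\ T_e^{-1}(z).
\end{equation}

Suppose that an essential curve $\delta$ has $i(\delta,c)=i(\delta,e)=0$. Then \eqref{eq:three} with $\delta'=\delta$ forces $i(\delta,z)=0$. By (Z), $\delta$ is a component of $\partial P(b)$, so $i(\delta,e)=i(\delta,e_0)>0$. Hence no such $\delta$ exists, and in particular $i(c,e)>0$. Now (B1) follows from (F2).

Finally, let $\gamma,\gamma'$ be as in (B2), and suppose that $i(T_e(\gamma),\gamma')=0$. Both arcs intersect $z$. Apply \eqref{eq:three} first to $(\delta,\delta')=(\gamma',T_e(\gamma))$ and then to $(\delta,\delta')=(\gamma,\gamma)$:
\[
i(\gamma,z)=i(T_e(\gamma),T_e(z))\ge2\,i(T_e(\gamma),z)=2\,i(\gamma,T_e^{-1}(z))\ge4\,i(\gamma,z).
\]
This is impossible, so (B2) holds.
\end{proof}

Let $S$ have type $(g,n)$ with $\chi(S)<0$. We call $\phi\in\Aut(S,\partial S)$ \emph{exceptional} if $\phi=\id$, or if $n\ge2$ and $\phi=T_d^{\pm1}$ for a boundary-parallel curve $d$.

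\begin{lemma}\label{lem:A}
Suppose that $\phi$ is not exceptional. Fix the type $(g,n+1)$ or, if $n\ge3$, either that type or $(g+1,n-1)$. Then there are a surface $G=S\cup h$ of the fixed type and a non-separating arc $\alpha$ of $S$, disjoint from $h$, such that:
\begin{itemize}
\item $\alpha$ joins two different components of $\partial G$, at least one of which meets the co-core $b$ of $h$;
\item in $G$, we have $\phi(\alpha)\not\simeq\alpha$, and $\alpha$ is not a Hopf arc of $\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_n$ be the components of $\partial S$, and let $d_j$ be a curve parallel to $C_j$. If $n\ge2$, we will choose $\alpha$ joining $C_1$ to $C_2$. We attach one foot of $h$ to $C_1$, and the other to $C_1$ or $C_3$ according to the type. If $n=1$, we attach $h$ so that its feet separate the endpoints of $\alpha$. In each case the first property holds. By (F4) it suffices to test for a Hopf arc in $S$.

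A mapping class that fixes every essential curve is a product of boundary twists, except on the one-holed torus, where it is a power of the hyperelliptic square root of $T_{d_1}$ (see \cite[\S3.4]{FM}). So there are three cases.

\smallskip\noindent
\emph{Case 1: $\phi$ moves some essential curve.}
There is a curve $d$ with $i(d,\phi(d))>0$. Otherwise $i(\lambda,\phi(\lambda))=0$ for every measured lamination $\lambda$, by continuity. Then $\phi$ would fix the projective class of every filling uniquely ergodic lamination. These classes are dense \cite{FLP}, so $\phi$ would fix every curve.

Take a non-separating arc $\alpha_0$, joining $C_1$ to $C_2$ if $n\ge2$. After applying a high power of a pseudo-Anosov map, we may assume that $i(\alpha_0,d)>0$. Put $\alpha=T_d^N(\alpha_0)$. As $N\to\infty$, the geodesics representing $\alpha$ and $\phi(\alpha)=T_{\phi(d)}^N\phi(\alpha_0)$ contain longer and longer segments converging to $d$ and $\phi(d)$. So $i(\alpha,\phi(\alpha))>0$ for large $N$. By (F1) this also holds in $G$, which gives the second property.

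\smallskip\noindent
\emph{Case 2: $n\ge2$ and $\phi=\prod_jT_{d_j}^{k_j}$.}
Since $\sum|k_j|\ge2$, we can number the components so that $k_1\ne0$ and $|k_1|+|k_2|\ge2$. Take any arc $\alpha$ from $C_1$ to $C_2$. A neighborhood $Q$ of $C_1\cup\alpha\cup C_2$ in $S$ is a $\pi_1$-injective pair of pants. The loop $\phi(\alpha)\cdot\overline\alpha$ lies in $Q$ and represents $\pm k_1[C_1]\pm k_2[C_2]\in H_1(Q)$.

If $\alpha$ were a Hopf arc, this loop would be homotopic in $S$, and hence in $Q$, to a simple curve having odd intersection number with $\alpha$. Such a curve in $Q$ is parallel to $C_1$ or $C_2$. This would give $|k_1|+|k_2|=1$, so $\alpha$ is not a Hopf arc.

In $G$ we have $\phi(\alpha)\simeq T_{d_1}^{k_1}(\alpha)$. The curve $d_1$ is essential in $G$ and crosses $\alpha$ once, so $i(d_1,c_\alpha)>0$ by (F3). By (F2), $T_{d_1}^{k_1}$ moves $c_\alpha$. Hence $\phi(\alpha)\not\simeq\alpha$.

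\smallskip\noindent
\emph{Case 3: $n=1$, $\phi^2=T_{d_1}^l$ with $l\ne0$, and $\phi$ acts on $H_1(S)$ by $\pm1$.}
Take any non-separating arc $\alpha$. Under the isomorphism $H_1(S)\cong H_1(S,\partial S)$, the loop $\phi(\alpha)\cdot\overline\alpha$ represents $\phi_*[\alpha]-[\alpha]$. This class is divisible by $2$, so $\alpha$ is not a Hopf arc.

In $G$ we have $d_1\simeq c_b$. Also $\alpha\not\simeq b$, since $G\setminus(\alpha\cup b)$ is connected. By (F3) we get $i(\alpha,d_1)>0$, and then $i(c_\alpha,d_1)>0$. By (F2), $\phi^2$ moves $c_\alpha$. Hence $\phi(\alpha)\not\simeq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use all but the last two handles to stabilize $(S,\phi)$ positively. This preserves the contact structure and, by Lemma~\ref{lem:rv}, the right-veering property. So we may assume that there are exactly two handles and that $\chi(S)<0$. If $S$ has type $(g,n)$, then $F$ has type $(g,n+2)$, $(g+1,n)$ or $(g+2,n-2)$. The last type requires $n\ge3$.

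Let $\xi_k$ be the contact structure supported by the annulus with the $k$-th power of its Dehn twist. Thus $\xi_1$ is the tight structure on $S^3$, and $\xi_0$ is the tight structure on $S^1\times S^2$.

\smallskip\noindent
\emph{Step 1: $\phi$ is not exceptional.}
We prove slightly more. For any $k\in\Z$ we construct monodromies on $F$ that support $\xi_{(S,\phi)}\#\xi_k$ and satisfy (2) and (3). They will be right-veering if $\phi$ is right-veering and $k\ge0$. The theorem for $\phi$ is the case $k=1$.

Take $G$, $b$ and $\alpha$ from Lemma~\ref{lem:A}, choosing the type of $G$ and a regular value $t$ as follows.
\[
\begin{array}{c|ccc}
\text{type of }F&(g,n+2)&(g+1,n)&(g+2,n-2)\\ \hline
\text{type of }G&(g,n+1)&(g,n+1)&(g+1,n-1)\\
t&0&1/3&1/3
\end{array}
\]
Let $h_A$ be a neighborhood of $\alpha$, and let $\Sigma$ be the closure of $G\setminus h_A$. Then $\chi(\Sigma)=\chi(S)<0$. Both feet of $h_A$ lie on one component $C$ of $\partial\Sigma$, and $b$ has an endpoint on $C$. Put $G_A=G$ and $A=\phi$. Then (A1) and (A2) hold.

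Attach $h_B$ to $C$ along two adjacent intervals, with no foot of $h_A$ and no endpoint of $b$ between them. We can parametrize $C$ as in Definition~\ref{def:family}. Let $C_*$ be the new boundary component between these two feet, and let $d_*$ be a curve parallel to it.

The arc $b$ is non-separating in $G_B$, since $\alpha$ is non-separating in $S$. It ends on a boundary component met by $\beta$. It is not isotopic to $\beta$, since it does not end on $C_*$. So $i(b,c)>0$ by (F3). Take $e$ from Lemma~\ref{lem:B}, and put $B=T_{d_*}^kT_e$. A boundary twist of $G_B$ fixes every curve and arc up to $\simeq$, so (B1) and (B2) hold.

The curve $e$ crosses $b$ once, and $\phi\,T_{d_*}^k$ is supported away from $b$. Therefore $(F_0,\psi_0)=(F_0,\phi\,T_{d_*}^kT_e)$ is a positive stabilization of the boundary connected sum of $(S,\phi)$ and the annular open book of $\xi_k$. By Theorem~\ref{thm:exchange}, every $(F_t,\psi_{t+m})$ supports $\xi_{(S,\phi)}\#\xi_k$.

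The surface $F_t$ has the same type as $F$. By Theorem~\ref{thm:criterion}, a subsequence of the classes $\psi_{t+m}$ satisfies (2) and (3). If $k\ge0$, then $B_{t+m}$ is a product of positive Dehn twists. If in addition $\phi$ is right-veering, then so is $\psi_{t+m}=\phi B_{t+m}$, by Lemma~\ref{lem:rv}.

\smallskip\noindent
\emph{Step 2: $\phi$ is exceptional and $F$ is not of type $(0,5)$.}
Now $\phi$ is the $k$-th power of a boundary twist, where $k\in\{0,\pm1\}$, and $k=0$ if $n=1$. If $\phi$ is right-veering, then $k\ge0$. The identity on a page with first Betti number $r$ supports $\#_r\xi_0$. So, with $r=1-\chi(S)$,
\[
\xi_{(S,\phi)}=(\#_{r-1}\xi_0)\#\xi_k .
\]
If $S$ is not a pair of pants, put $S'=S$. Otherwise $F$ has type $(1,3)$ or $(2,1)$, and we let $S'$ be the one-holed torus. In either case $\chi(S')=\chi(S)$, and $F$ is obtained from $S'$ by attaching two handles.

The surface $S'$ contains an essential curve $d$ that crosses some arc exactly once. The open book $(S',T_d)$ is a positive stabilization of one with trivial monodromy, so it supports $\#_{r-1}\xi_0$. Its monodromy is right-veering and not exceptional. We conclude by applying Step 1 to $(S',T_d)$ and $k$.

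\smallskip\noindent
\emph{Step 3: $\phi$ is exceptional and $F$ has type $(0,5)$.}
Here $S$ is a pair of pants. Let $k$ be as in Step 2. Let $\Sigma$ be a pair of pants with boundary components $C,C',C''$, and let $b$ be the essential arc with both ends on $C$. Attach $h_A$ with its feet just on either side of one end of $b$, and attach $h_B$ in the same way at the other end. Then $F_0$ has type $(0,5)$. In each of the four-holed spheres $G_A$ and $G_B$, the arc $b$ is non-separating and $i(b,c)=2$.

Let $d$ be the curve $c_b$ of $G_A$, and let $d'$ be parallel to $C'$. Put $A=T_{d'}^kT_d$, and let $B=T_e$ be given by Lemma~\ref{lem:B}. By (F3) we have $i(c,d)>0$, so (F2) gives (A1). The curve $d$ separates $C'\cup C''$ from both ends of $\alpha$. So the loop $A(\alpha)\cdot\overline\alpha$ is null-homologous, which gives (A2).

The open book $(F_0,T_{d'}^kT_dT_e)$ destabilizes along $b$. It destabilizes again along an arc that starts on $C''$, crosses $d$ once and misses $d'$. Both destabilizations are positive, and the result is $(S,\phi)$. By Theorems~\ref{thm:exchange} and~\ref{thm:criterion}, a subsequence of the classes $\psi_m$ satisfies (1)--(3). If $k\ge0$, these classes are products of positive Dehn twists, which gives (4).
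\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $g_0$ be the support genus of $\xi$. It is $0$ if $\xi$ is overtwisted, by Etnyre \cite{Et1}. The positive stabilizations in \cite[Proposition 6.1]{HKM} make any open book right-veering. They glue four-holed spheres to boundary components, so they do not change the genus. Hence $\xi$ has a right-veering open book of some type $(g_0,n_0)$, and we may take $n_0\ge3$.

Suppose that $g\ge g_0$ and $g+n\ge g_0+n_0+2$. We reach the type $(g,n)$ by attaching $g+n-g_0-n_0\ge2$ handles that add a boundary component, followed by $g-g_0$ handles that add genus. So Theorem~\ref{thm:main} applies. Only finitely many types with $g\ge g_0$ are left out.
\end{proof}

\begin{remark}
Both numerical hypotheses of Theorem~\ref{thm:main} are sharp.

\emph{One handle is not enough, however large the page.} Let $S$ have type $(0,r+1)$, let $\phi=\id$, and let $F$ have type $(0,r+2)$. Suppose that $(F,\Psi)$ supports $\xi_{(S,\id)}=\#_r\xi_0$. By Wendl's theorem \cite{We}, a planar open book extends to an allowable Lefschetz fibration on any Stein filling of its contact structure. For the filling $\natural_r(S^1\times D^3)$, the number of critical points is $(1-r)-\chi(F)=1$. So $\Psi$ is a single Dehn twist along a homologically non-trivial curve, and $(F,\Psi)$ is a stabilization.

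\emph{The bound $\chi(F)\le-3$ cannot be relaxed to $\chi(F)\le-2$.} The four-holed sphere is a disc with three handles attached. By Etnyre and Li \cite{EL}, every open book with this page that supports the tight $S^3$ is a stabilization.
\end{remark}

\begin{remark}
The two examples above are tight. We do not know whether one handle always suffices when $(S,\phi)$ is right-veering and overtwisted. Nor do we know whether the $\Psi_m$ can be made right-veering on the same page $F$ when $\phi$ is not right-veering.
\end{remark}

\end{document}
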